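\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmKM}{Theorem KM}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Shrinking Target Problem for Matrix Transformations\\ of Tori: a Hausdorff theory on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
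\maketitle

\begin{abstract}
Let $T$ be a non-singular $d\times d$ integer matrix, and let $W$ be the set of points $\vx$ for which $T^n\vx$ lies within $\psi(n)$ of a centre $\va\in\T^d$ for infinitely many $n$. Li, Liao, Velani and Zorin asked for the Hausdorff dimension of $\cM\cap W$ when $\cM$ is a manifold. We attach an explicit exponent $\kappa$ to $T$ and $\psi$, and prove that the dimension is $\dim\cM-\kappa$ for every smooth non-degenerate manifold and almost every centre, provided that $\kappa<1$. This range is best possible in every dimension and codimension. For almost every centre, we thus settle the problem for all non-degenerate curves in $\R^d$, all non-singular integer matrices and all exponential rates. For $\kappa<1/(2d)$ and a slightly stronger non-degeneracy hypothesis, the formula holds for every centre. The main tool is a mean square estimate which also shows that the dilates of a non-degenerate curve fill the torus at the optimal rate. Finally, we disprove the formula conjectured for bi-Lipschitz planar curves.
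\end{abstract}

\section{Introduction}

Let $T$ be a non-singular $d\times d$ matrix with integer entries, acting on $\T^d=\R^d/\Z^d$. Write $\|\cdot\|$ for the distance to $\Z^d$ in the maximum norm. Given $\psi:\N\to\R^+$ and a centre $\va\in\T^d$, the associated shrinking target set is
$$
W(T,\psi,\va):=\{\vx\in\R^d:\ \|T^n\vx-\va\|\le\psi(n)\ \text{ for infinitely many } n\in\N\}.
$$
Its Hausdorff dimension is governed by the lower order
$$
\lambda:=\liminf_{n\to\infty}\frac{-\log\psi(n)}{n},
$$
and we assume throughout that $0<\lambda<\infty$.

The study of these sets goes back to Hill \& Velani \cite{HV}, and was taken up again by Li, Liao, Velani \& Zorin \cite{LLVZ}. In \cite[\S5.5, Problem 2]{LLVZ}, for diagonal $T$ and $\va=\mathbf 0$, the latter authors raise the dynamical counterpart of the central dimension problem of Diophantine approximation on manifolds.
\begin{itemize}
\item[] \textbf{(P)} \ What is the Hausdorff dimension of $\cM\cap W(T,\psi,\va)$ when $\cM$ is a submanifold?
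\end{itemize}
They announce results for planar curves and leave higher dimensions open. Here we address (P) in all dimensions and for all $T$.

\subsection{Dimension results on manifolds}

Throughout, $\cM\subset\R^d$ is a $C^\infty$ submanifold of dimension $m$, where $1\le m<d$. It is \emph{$l$-non-degenerate} at a point if the partial derivatives of orders $1,\dots,l$ of a local parametrisation span $\R^d$ there. We call $\cM$ \emph{non-degenerate} if this happens at some point for some $l$. A connected analytic manifold is non-degenerate unless it lies in an affine hyperplane.

Factorise the characteristic polynomial of $T$ into monic irreducible polynomials $P\in\Z[X]$, listed with multiplicity. For $\rho\ge0$ put
$$
g_P(\rho):=\sum_{P(\beta)=0}\min\{\lambda,\ \rho-\log|\beta|\},\qquad
\nu_\lambda(\rho):=\sum_P\max\{0,g_P(\rho)\},
$$
and let
$$
\kappa=\kappa(\lambda):=\sup_{\rho>0}\frac{\nu_\lambda(\rho)}{\rho}.
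$$
Since $|P(0)|\ge1$, we have $\nu_\lambda(\rho)\le d\rho$, and so $0<\kappa\le d$. The following is our main result. `Almost every' refers to Lebesgue measure on $\T^d$.

\begin{theorem}\label{main}
Let $T$ be a non-singular integer matrix and let $\cM$ be a non-degenerate manifold of dimension $m$. Then for almost every $\va\in\T^d$,
\begin{equation}\label{formula}
\dimH\big(\cM\cap W(T,\psi,\va)\big)=m-\kappa
\end{equation}
if $\kappa<1$ or $\kappa=m$, and $\cM\cap W(T,\psi,\va)=\emptyset$ if $\kappa>m$.
\end{theorem}

Here the empty set has dimension zero. For curves, the theorem covers every value of $\kappa$. When $T$ is diagonal it reads as follows.

\begin{corollary}\label{diag}
Let $T={\rm diag}(\beta_1,\dots,\beta_d)$ with integers $1<|\beta_1|\le\dots\le|\beta_d|$, and let $\cC\subset\R^d$ be a non-degenerate curve. Then for almost every $\va\in\T^d$,
$$
\dimH\big(\cC\cap W(T,\psi,\va)\big)=\min_{1\le k\le d}\ \frac{\log|\beta_k|-(k-1)\lambda}{\log|\beta_k|+\lambda}
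$$
if the minimum is non-negative, and the intersection is empty otherwise.
\end{corollary}

\begin{remark}
Suppose that $T$ is diagonal with entries $\beta_i>1$. The supremum defining $\kappa$ is then attained at one of the points $\lambda+\log\beta_i$, and \cite[Theorem 6]{LLVZ} gives $\dimH W(T,\psi,\va)=d-\kappa$. So \eqref{formula} says that codimensions add.
\end{remark}

\begin{remark}\label{sharp}
The bound $1$ in Theorem~\ref{main} cannot be raised for any $m$ and $d$. Let $m\ge2$, let $\cC$ be a non-degenerate curve in $\R^{d'}$ with $d'=d-m+1$, and put $\cM=\cC\times\R^{m-1}$. Let $T$ multiply the first $d'$ coordinates by $2$ and the others by a sufficiently large integer. Then $\kappa=d'\lambda/(\lambda+\log2)$, which can be any number in $(1,2)$. For these values $m-\kappa>0$, but by Corollary~\ref{diag} the intersection is empty for almost every $\va$.
\end{remark}

For hypersurfaces, curvature removes this obstruction.

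\begin{theorem}\label{hyper}
Let $T$ be an integer matrix all of whose eigenvalues have modulus larger than $1$. Let $\cM$ be a hypersurface whose Gaussian curvature is not identically zero. If $\kappa\le d-1$, then \eqref{formula} holds for almost every $\va\in\T^d$.
\end{theorem}

In a smaller range no centre is exceptional. In particular, the next result applies to $\va=\mathbf 0$. Its hypothesis on $\cM$ holds for every connected non-degenerate analytic manifold.

\begin{theorem}\label{every}
Let $T$ be a non-singular integer matrix. Suppose that $\cM$ is $d$-non-degenerate outside a set of Hausdorff dimension at most $m-1$. If $\kappa<1/(2d)$, then \eqref{formula} holds for every $\va\in\T^d$.
\end{theorem}

\subsection{A covering result for dilated curves}

The estimate behind Theorem~\ref{main} has a purely geometric consequence.

\begin{theorem}\label{cover}
Let $\cC\subset\R^d$ be a non-degenerate curve and let $0<\tau<1/(d-1)$. As the real number $q$ tends to infinity, the measure of
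$$
\{\va\in\T^d:\ \|q\vx-\va\|\le q^{-\tau}\ \text{ for some }\vx\in\cC\}
$$
tends to one.
\end{theorem}

If $\cC$ has finite length, this set has measure $O(q^{1-(d-1)\tau})$. The exponent $1/(d-1)$ is therefore optimal.

\subsection{Connection to other works}\label{other}

For the dimension of $W(T,\psi,\va)$ itself, see \cite{HV,LLVZ,HPWZ} and the survey \cite{HHL}. The work closest to ours is the announcement in \cite[\S5.5]{LLVZ}. It concerns $T={\rm diag}(\beta_1,\beta_2)$ with integers $1<\beta_1\le\beta_2$, the centre $\mathbf 0$, and the graph of a bi-Lipschitz function. The dimension is stated to be
\begin{equation}\label{planar}
\frac{\log\beta_2-\lambda}{\log\beta_2+\lambda}
\end{equation}
for $\lambda\le\log(\beta_2/\beta_1)$, and this is conjectured to persist up to $\lambda=\log\beta_2$.

The quantity \eqref{planar} is the term $k=2$ in Corollary~\ref{diag}. The term $k=1$ is needed as well. By projection to the first coordinate it is an upper bound for every such graph, and it is smaller than \eqref{planar} when $\lambda<\log(\beta_2/\beta_1^2)$. With this amendment, Corollary~\ref{diag} confirms the conjectured range for non-degenerate curves and almost every centre. For bi-Lipschitz curves, however, the conjecture is false.

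\begin{proposition}\label{counter}
Let $T={\rm diag}(\beta_1,\beta_2)$ be as above and let $\psi(n)=e^{-\lambda n}$ with $\lambda>\log(\beta_2/\beta_1)$. There is a $C^1$ function $f$ with $\frac12\le f'\le\frac32$ whose graph does not meet $W(T,\psi,\mathbf 0)$.
\end{proposition}

Averaging a lattice point count over translations is an idea of Kendall \cite{Ke}. It leads to a sum of squared Fourier coefficients of a measure on $\cM$. This is enough for Theorem~\ref{hyper}. On a curve in $\R^d$, however, the Fourier transform decays only like $|\xi|^{-1/d}$ in the worst directions, and this bound reaches no further than $\kappa<2/d$. The mean square decay over all directions is $|\xi|^{-1/2}$, and the task is to recover this rate along a sparse set of lattice frequencies.

We do so after deleting a small part of the curve by means of the non-divergence theorem of Kleinbock \& Margulis \cite{KM}. Such deletions are familiar from the study of rational points near manifolds, notably in the work of Beresnevich \cite{B} and Beresnevich \& Yang \cite{BY}. Schindler, Srivastava \& Technau \cite{SST} combine them with non-stationary phase. In our range, however, a typical point of the curve may be stationary for many frequencies, so the stationary points cannot all be deleted. Instead, we show that a typical point is stationary for no more than the expected number of frequencies of each type (Lemma~\ref{stat}). A telescoping argument with positive kernels then allows us to delete a different set at each scale.

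\section{Preliminaries}

We write $e(t)=e^{2\pi it}$, and $|\cdot|$ denotes the Euclidean norm or Lebesgue measure. We shall repeatedly use Minkowski's theorem in the following form: a symmetric convex body of volume $v$ in $\R^k$ contains at least $2^{-k}v/\det\Delta$ points of a lattice $\Delta$.

\subsection{Counting frequencies}

Let $A$ be the transpose of $T$ and put
$$
\Xi_n(\lambda):=\{A^n\vk:\ \vk\in\Z^d,\ |\vk|\le e^{\lambda n}\},\qquad N_n(R):=\#\{\xi\in\Xi_n(\lambda):|\xi|\le R\}.
$$

\begin{lemma}\label{freq}
(i) Uniformly in $n\ge1$ and $\rho\ge0$,
$$
n^{-d^2}e^{n\nu_\lambda(\rho)}\ll N_n(e^{\rho n})\ll e^{n\nu_\lambda(\rho)}.
$$
In particular, $N_n(R)\ll R^\kappa$ for all $R\ge1$.

(ii) Suppose that $\kappa(\lambda)<1$, or that all eigenvalues of $T$ have modulus larger than $1$. Then $\kappa$ is continuous at $\lambda$, and the least length of a non-zero element of $\Xi_n(\lambda)$ tends to infinity with $n$.
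\end{lemma}

\begin{proof}
(i) Let $S$ be the set of $\vk$ being counted. Choose $A$-invariant subspaces $0=V_0\subset\dots\subset V_r=\Q^d$ with irreducible quotients. Each $V_i/V_{i-1}$ can be identified with a field $\Q(\beta)$ on which $A$ acts as multiplication by a root $\beta$ of the corresponding factor $P$. Suppose that two elements of $S$ are congruent modulo $V_i$. The image $x\in\Q(\beta)$ of their difference lies in a fixed lattice, and for each embedding $\sigma$ into $\mathbb C$ it satisfies
$$
|\sigma(x)|\ll\min\{e^{\lambda n},\ e^{\rho n}|\sigma(\beta)|^{-n}\}.
$$
These inequalities define a box of volume $\asymp e^{ng_P(\rho)}$. Non-zero points of the lattice have field norm $\gg1$ in modulus, so a homothetic box of small constant volume contains at most one lattice point. Hence there are $O(\max\{1,e^{ng_P(\rho)}\})$ possibilities for $x$. Multiplying over $i$ gives the upper bound.

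For the lower bound, let $V\subset\R^d$ be the sum of the primary components of $A$ belonging to those $P$ with $g_P(\rho)>0$. This is a rational subspace. On the generalised eigenspace of $\beta$, the norm of $A^n$ is $O(n^d|\beta|^n)$. So the body $\{\vy\in V:|\vy|\le e^{\lambda n},\,|A^n\vy|\le e^{\rho n}\}$ has volume $\gg n^{-d^2}e^{n\nu_\lambda(\rho)}$, and Minkowski's theorem applies.

(ii) Each $g_P$ is concave, piecewise linear with integer slopes, and eventually positive, and $g_P(0)\le0$. If $g_P(0)=0$, then the initial slope is at least $1$ and so $\kappa\ge1$. Thus under either hypothesis $g_P(0)<0$ for every $P$. It follows that, for some $\delta>0$, the function $\nu_{\lambda'}$ vanishes on $[0,2\delta]$ whenever $|\lambda'-\lambda|\le\delta$. As $|\nu_{\lambda'}-\nu_\lambda|\le d|\lambda'-\lambda|$, the continuity follows.

A non-zero $\xi\in\Xi_n(\lambda)$ with $|\xi|\le e^{\delta n}$ would have at least $e^{\delta n}$ multiples of length at most $e^{2\delta n}$ in $\Xi_n(\lambda+\delta)$. For large $n$ this contradicts (i).
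\end{proof}

\subsection{Non-degenerate curves}

The following is a version of the classical fibering lemma of Sprind\v zuk and Pyartli.

\begin{lemma}\label{fibre}
A non-degenerate manifold has a local parametrisation $f(s,v)$, defined on a box in $\R\times\R^{m-1}$, for which $\partial_sf,\dots,\partial_s^df$ are everywhere linearly independent.
\end{lemma}

\begin{proof}
Take a parametrisation $f_0$ which is $l$-non-degenerate at $0$. Put $c(s)=(s^{n_1},\dots,s^{n_m})$, where $n_i=(l+1)^{m+1}+(l+1)^i$. Substituting $c$ sends the monomials of degree at most $l$ to distinct powers of $s$, and all other monomials to higher powers. So no non-trivial linear combination of the coordinates of $(f_0\circ c)'$ vanishes to infinite order at $0$. These combinations have a basis with distinct orders of vanishing, and so their Wronskian vanishes only to finite order. It is therefore non-zero at some small $s_0\neq0$. Now foliate a neighbourhood of $c(s_0)$ by translates of $c$.
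\end{proof}

Let $\gamma:I\to\R^d$ be smooth on a compact interval, with $\gamma',\dots,\gamma^{(d)}$ linearly independent. After rescaling the parameter and shrinking $I$, we may assume that $|I|\le1$, that $|\gamma''|,|\gamma'''|\le1$, and that for each $\xi\ne0$ there is an $i\in\{1,\dots,d\}$ with
\begin{equation}\label{type}
|\xi\cdot\gamma^{(i)}(s)|\gg|\xi|\qquad\text{for all }s\in I.
\end{equation}
We then call $\gamma$ \emph{standard}. For $b>0$ and a smooth function $w$ supported in $I$, put
$$
S_\xi(b):=\{s\in I:|\xi\cdot\gamma'(s)|\le b\},\qquad \widetilde w(\xi):=\int w(s)\,e(\xi\cdot\gamma(s))\,ds.
$$

\begin{lemma}\label{vdc}
Let $\gamma$ be standard and let $\xi\neq0$.
\begin{itemize}
\item[(i)] We have $\int_{S_\xi(b)}|\xi\cdot\gamma''|\ll b$.
\item[(ii)] The set $S_\xi(b)$ is covered by $O(1)$ intervals of length $O((b/|\xi|)^{1/(d-1)})$.
\item[(iii)] If $\int|w'|\ll1$, then $\widetilde w(\xi)\ll|\xi|^{-1/d}$. If also $w$ vanishes on $S_\xi(b)$, then $\widetilde w(\xi)\ll1/b$.
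\end{itemize}
\end{lemma}

\begin{proof}
If $i\ge2$ in \eqref{type}, then $\xi\cdot\gamma'$ is monotone on each of $O(1)$ intervals covering $I$, by Rolle's theorem. This gives (i). Parts (ii) and (iii) are then the usual sublevel set and van der Corput estimates; see \cite[Chapter VIII]{St}. If $i=1$, then $S_\xi(b)$ is empty unless $|\xi|\ll b$, which gives (i) and (ii). In this case $|\xi\cdot\gamma''|\ll|\xi\cdot\gamma'|$, and (iii) follows from one integration by parts.
\end{proof}

\subsection{A lower bound for $\limsup$ sets}

Write $I_u(\mu)=\iint|x-y|^{-u}\,d\mu(x)\,d\mu(y)$. The next lemma is a variant of a result of Persson \& Reeve \cite{PR}.

\begin{lemma}\label{frost}
Let $\sigma$ be a non-zero finite measure with compact support in a Euclidean space. Let $f_n\ge0$ be continuous functions, indexed by an infinite subset of $\N$. Suppose that $f_n\sigma\to\sigma$ weakly and that $\sup_nI_u(f_n\sigma)<\infty$. Then
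$$
\dimH\{x\in{\rm supp}\,\sigma:\ f_n(x)\ge1/n\ \text{ for infinitely many }n\}\ge u.
$$
\end{lemma}

\begin{proof}
The functions $h_n=\max\{0,f_n-1/n\}$ satisfy the same hypotheses, and $I_u(\sigma)<\infty$ by lower semicontinuity. Fix $0<t<u$. For continuous $g\ge0$ we have $gh_n\sigma\to g\sigma$. Also $I_t(gh_n\sigma)\to I_t(g\sigma)$, because pairs at distance less than $r$ contribute $O(r^{u-t})$ uniformly in $n$. We can therefore choose $n_1<n_2<\cdots$ inductively so that each measure $h_{n_1}\cdots h_{n_j}\sigma$ has $t$-energy less than $I_t(\sigma)+1$, and mass strictly between half and twice that of $\sigma$. A weak limit point is a non-zero measure of finite $t$-energy, supported where $f_{n_j}\ge1/n_j$ for all $j$. So the dimension is at least $t$.
\end{proof}

\section{Establishing the mean square estimate}

Fix a Schwartz function $\phi\ge0$ on $\R^d$ with $\int\phi=1$ whose Fourier transform $\widehat\phi$ is supported in the unit ball. Given a non-singular real matrix $B$ and $K\ge1$, we detect the condition that $B\vx$ is near $\va$ by the function
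\begin{equation}\label{F}
F_\va(\vx):=\sum_{\mathbf v\in\Z^d}K^d\phi\big(K(B\vx-\va-\mathbf v)\big)=\sum_{|\vk|\le K}\widehat\phi(\vk/K)\,e\big(\vk\cdot(B\vx-\va)\big).
\end{equation}
It is non-negative, its mean over $\va$ is one, and for every $j>d$,
\begin{equation}\label{tail}
F_\va(\vx)\ll_j K^d\,(K\|B\vx-\va\|)^{-j}.
\end{equation}
Its frequencies in $\vx$ lie in the set $\Xi:=\{B^{t}\vk:\vk\in\Z^d,\ |\vk|\le K\}$. Put $N(R):=\#\{\xi\in\Xi:|\xi|\le R\}$. In this section $\kappa$ denotes an arbitrary number in $(0,1)$.

\begin{proposition}\label{ms}
Let $\gamma$ be a standard curve, let $C_0\ge1$ and let $0<\ep<(1-\kappa)/4$. Suppose that
$$
N(R)\le C_0R^\kappa\quad\text{for all }R\ge1,\qquad\text{and}\qquad N(R_0)=1,
$$
where $R_0\ge4$ is a power of two. Then there is a smooth function $\chi:\R\to[0,1]$ such that, for every smooth $w\ge0$ supported in $I$, the measures $d\mu_\va:=F_\va(\gamma(s))\,\chi(s)\,w(s)\,ds$ satisfy
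\begin{align}
\int_{\T^d}\Big(\mu_\va(I)-\int w\Big)^2d\va&\ll R_0^{-\eta},\label{var}\\
\int_{\T^d}(\mu_\va\times\mu_\va)\{(s,t):|s-t|\le r\}\,d\va&\ll r^{1-\kappa-4\ep}\qquad(0<r\le1).\label{pair}
\end{align}
Here $\eta>0$ and the implied constants depend only on $\gamma,\kappa,\ep,C_0$ and $w$.
\end{proposition}

\subsection{A counting form of quantitative non-divergence}

For an injective linear map $h$ into a Euclidean space and a discrete subgroup $\Delta$ of its domain, let ${\rm cov}(h\Delta)$ be the covolume of $h\Delta$ in its span. The trivial group has covolume one. We use \cite[Theorem 5.2]{KM} in the following form.

\begin{thmKM}
For $y\in\R^q$, let $g(y)$ be an injective linear map from $\R^k$ to a Euclidean space, whose entries are polynomials in $y$ of degree at most $D$. Let $\mathcal B\subset\R^q$ be a ball such that $\sup_{y\in\mathcal B}{\rm cov}(g(y)\Delta)\ge1$ for all subgroups $\Delta\subset\Z^k$. Then for all $\delta>0$,
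$$
\big|\{y\in\mathcal B:\ |g(y)v|<\delta\ \text{ for some }v\in\Z^k\setminus\{0\}\}\big|\le C\delta^\alpha|\mathcal B|,
$$
where $C,\alpha>0$ depend only on $q$, $k$ and $D$.
\end{thmKM}

To obtain this form, apply the cited theorem to the square matrix $(g^tg)^{1/2}$. The covolumes are square roots of polynomials of bounded degree, and so are $(C,\alpha)$-good by \cite[Lemma 3.2]{BKM}.

We need a version that counts vectors. Related refinements appear in \cite{dS}. The one below follows from Theorem KM by adding a dimension.

\begin{lemma}\label{count}
Let $\Lambda\subset\R^d$ be a lattice and let $J$ be a compact interval. For $s\in\R$, let $h(s)$ be an injective linear map on $\R^d$ whose entries are polynomials in $s$ of degree at most $D$. Put
$$
M:=\sup_{\Delta\subset\Lambda}\Big(\sup_{s\in J}{\rm cov}(h(s)\Delta)\Big)^{-1}\ \ge1.
$$
Then for $H\ge1$,
$$
\big|\{s\in J:\ \#\{\xi\in\Lambda:|h(s)\xi|\le1\}>HM\}\big|\ll H^{-\alpha}|J|,
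$$
where $\alpha>0$ and the implied constant depend only on $d$ and $D$.
\end{lemma}

\begin{proof}
By Minkowski's theorem $M$ is finite. We may assume that $\Lambda=\Z^d$ and $J=[0,1]$. For $\vy\in\R^d$, define a map on $\R^{d}\times\R$ by
$$
g(s,\vy)(\vk,j):=\big(h(s)\vk,\ M(\vy\cdot\vk+j)\big).
$$
Let $\Gamma$ be a non-trivial subgroup of $\Z^{d+1}$. For some $\vy\in\{0,1\}^d$, the integer form $\vy\cdot\vk+j$ does not vanish identically on $\Gamma$. Its kernel in $\Gamma$ projects isomorphically onto a subgroup $\Delta\subset\Z^d$, and ${\rm cov}(g(s,\vy)\Gamma)\ge M\,{\rm cov}(h(s)\Delta)$. The supremum of the right hand side over $J$ is at least one. Hence Theorem KM applies to a fixed ball containing $[0,1]^{d+1}$.

Let $0<\delta<1$. Divide the unit ball of $h(s)\R^d$ into $O(\delta^{-d})$ sets of diameter at most $\delta/2$, and divide $\R/\Z$ into $O(M/\delta)$ arcs of length at most $\delta/(2M)$. Suppose that more than $C\delta^{-d-1}M$ vectors $\vk$ satisfy $|h(s)\vk|\le1$, where $C$ is a suitable constant. By the pigeonhole principle, for \emph{every} $\vy$ there is then a non-zero $v\in\Z^{d+1}$ with $|g(s,\vy)v|<\delta$. So the set of such $s$ has measure $O(\delta^\alpha)$. Now take $C\delta^{-d-1}=H$ and rename $\alpha$.
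\end{proof}

\subsection{Counting stationary frequencies}

Let $\gamma$ be standard, and put
$$
\cN(s;X,b_1,b_2):=\#\big\{\xi\in\Xi:\ X/2<|\xi|\le X,\ \ |\xi\cdot\gamma'(s)|\le b_1,\ \ |\xi\cdot\gamma''(s)|\le b_2\big\}.
$$
If the directions of the frequencies were random, this would be $O(N(X)b_1b_2/X^2)$ on average. We show that essentially the same bound holds for most $s$, whatever $B$ and $K$ are.

\begin{lemma}\label{stat}
For every $\ep>0$ there is $\eta>0$ such that, whenever $1\le X\le R$ and $1\le b_1\le b_2$,
$$
\Big|\Big\{s\in I:\ \cN(s;X,b_1,b_2)>R^\ep N(X)\frac{b_1b_2}{X^2}\Big\}\Big|\ll R^{-\eta}.
$$
The constants depend only on $\gamma$ and $\ep$.
\end{lemma}

\begin{proof}
We may assume that $R$ is large. Put $H:=R^{\ep/(2d+4)^2}$ and divide $I$ into intervals $J$ of length $\asymp1/H$. It suffices to bound the proportion of exceptional points in each $J$.

\emph{Step 1: passing to a polynomial curve.} Let $p$ be the Taylor polynomial of $\gamma$ at the centre of $J$. We take its degree $D=D(d,\ep)\ge2d$ so large that $|\gamma'-p'|,|\gamma''-p''|\le1/R$ on $J$. We claim that for orthonormal vectors $e_1,e_2$,
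\begin{equation}\label{wron}
\sup_J|e_1\cdot p'|\gg H^{-2d},\qquad \sup_J\big|(e_1\cdot p')(e_2\cdot p'')-(e_2\cdot p')(e_1\cdot p'')\big|\gg H^{-2d}.
\end{equation}
At any point of $I$, the span of $e_1\cdot\gamma'$ and $e_2\cdot\gamma'$ has a basis vanishing to orders $i<j\le d-1$. So their Wronskian vanishes to order exactly $i+j-1$. By compactness, each polynomial in \eqref{wron} has a derivative of order at most $2d-3$ which is $\gg1$ in modulus at the centre of $J$. As the degrees are bounded, \eqref{wron} follows.

\emph{Step 2: computing covolumes.} Write $\Xi=\{\xi\in\Lambda:|L\xi|\le1\}$, where $\Lambda=B^t\Z^d$ and $L=(KB^t)^{-1}$. For $Y,t>0$, put
$$
h_Y(s)\xi:=\Big(L\xi,\ \frac{\xi}{Y},\ \frac{\xi\cdot p'(s)}{b_1},\ \frac{\xi\cdot p''(s)}{b_2}\Big),\qquad n(s;Y,t):=\#\{\xi\in\Lambda:|h_Y(s)\xi|\le t\}.
$$
Let $\Delta\subset\Lambda$ have rank $k$. The ellipsoid $\{|L\xi|\le1\}$ cuts its span in an ellipsoid with semi-axes $A_1\ge\dots\ge A_k$, along orthonormal vectors $e_1,\dots,e_k$. Put $Z_i=(A_i^{-2}+Y^{-2})^{-1/2}\asymp\min\{A_i,Y\}$. The Gram matrix of the vectors $h_Y(s)(Z_ie_i)$ is ${\rm Id}+uu^t+vv^t$, where $u_i=Z_i\,e_i\cdot p'/b_1$ and $v_i=Z_i\,e_i\cdot p''/b_2$. Hence
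$$
{\rm cov}(h_Y(s)\Delta)=\frac{{\rm cov}(\Delta)}{Z_1\cdots Z_k}\,\big(1+|u|^2+|v|^2+|u\wedge v|^2\big)^{1/2}.
$$
On $J$ the last factor is
$$
\ll\max\Big\{1,\frac{Z_1}{b_1},\frac{Z_1Z_2}{b_1b_2}\Big\}=\max\Big\{1,\frac{Z_1}{b_1}\Big\}\max\Big\{1,\frac{Z_2}{b_2}\Big\},
$$
where $Z_2=0$ if $k=1$. By \eqref{wron}, its supremum over $J$ is $\gg H^{-2d}$ times this quantity. With $b_i:=\infty$ for $i\ge3$, define
$$
V_Y(\Delta):=\frac1{{\rm cov}(\Delta)}\prod_{i=1}^k\min\{A_i,b_i,Y\},\qquad M(Y,t):=\sup_{\Delta\subset\Lambda}t^{{\rm rank}\,\Delta}\,V_Y(\Delta).
$$
Minkowski's theorem gives
\begin{equation}\label{low}
n(s;Y,t)\gg M(Y,t)\qquad\text{for all }s\in J.
\end{equation}
Now fix $t:=H^{2d+2}$. By Lemma~\ref{count}, applied to $h_X/(5t)$,
\begin{equation}\label{up}
n(s;X,5t)\ll H^{2d+1}M(X,t)
\end{equation}
for all $s\in J$ outside a set of measure $O(H^{-\alpha}|J|)$.

\emph{Step 3: separating out the short vectors.} Put $Y:=X/(8t)$. If $V_X(\Delta)\ne V_Y(\Delta)$, then $\min\{A_i,b_i\}>Y$ for some $i$. So either $b_2\ge b_1>Y$, or $k\ge2$ and $A_1\ge A_2>Y$. In both cases
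$$
V_X(\Delta)\le\frac{b_1b_2}{Y^2}\cdot\frac1{{\rm cov}(\Delta)}\prod_{i=1}^k\min\{A_i,X\}\ll\frac{b_1b_2}{Y^2}\,N(X),
$$
where the last step is Minkowski's theorem again. Therefore
\begin{equation}\label{split}
M(X,t)\ll M(Y,t)+t^{d+2}N(X)\frac{b_1b_2}{X^2}.
\end{equation}

Let $s$ satisfy \eqref{up}. We may suppose that some vector $\xi_0$ is counted by $\cN(s;X,b_1,b_2)$. Every such vector satisfies $|h_X(s)\xi_0|\le4$. The vectors counted by $n(s;Y,t)$ have length at most $X/8$, whereas $|\xi_0|>X/2$. So their translates by $j\xi_0$, for integers $0\le j\le t$, are all distinct, and all are counted by $n(s;X,5t)$. By \eqref{low}, this gives $M(Y,t)\ll n(s;X,5t)/t$. Together with \eqref{up} and \eqref{split}, we obtain
$$
n(s;X,5t)\ll H^{-1}n(s;X,5t)+H^{2d+1}t^{d+2}N(X)\frac{b_1b_2}{X^2}.
$$
For large $R$ the first term on the right can be absorbed. Since $\cN(s;X,b_1,b_2)\le n(s;X,5t)$ and $H^{2d+1}t^{d+2}=o(R^\ep)$, the lemma follows.
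\end{proof}

\subsection{Proof of Proposition~\ref{ms}}

In this proof $R$, $X$, $b_1$, $b_2$ and $r$ are powers of two. It clearly suffices to prove \eqref{pair} for such $r$.

\emph{The cut-off.} For $R>R_0$, let $G_R$ be the set of $s\in I$ such that
$$
\cN(s;X,2b_1,2b_2)\le4C_0R^{\kappa+\ep}\,\frac{b_1b_2}{X^2}\qquad\text{whenever }\ 1\le X\le R,\quad R^{1/2}\le b_1\le b_2\le R^2.
$$
By Lemma~\ref{stat}, $|I\setminus G_R|\ll R^{-\eta}(\log R)^3$. Choose a smooth $\theta_R:\R\to[0,1]$ which equals one on $G_R$, is supported in the $R^{-1/2}$-neighbourhood of $G_R$, and satisfies $\theta_R^{(j)}\ll_jR^{j/2}$. For $|\xi|\le R$, moving $s$ by $R^{-1/2}$ changes $\xi\cdot\gamma'$ and $\xi\cdot\gamma''$ by at most $R^{1/2}$. So in the same range of parameters,
\begin{equation}\label{good}
\cN(s;X,b_1,b_2)\ll R^{\kappa+\ep}\,\frac{b_1b_2}{X^2}\qquad\text{for all }s\in I\cap{\rm supp}\,\theta_R.
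\end{equation}
Put $\chi_{R_0}:=1$ and $\chi_R:=\theta_R\,\chi_{R/2}$. By Leibniz's rule and summation of a geometric series, $\chi_R^{(j)}\ll_jR^{j/2}$.

\emph{The kernels.} By \eqref{F}, we have $\int F_\va(\vx)F_\va(\vy)\,d\va=\Phi(\vx-\vy)$, where
$$
\Phi(\vx)=\sum_{\xi\in\Xi}\omega(\xi)\,e(\xi\cdot\vx)\ge0,\qquad0\le\omega\le1,\qquad\omega(0)=1.
$$
Let $\vartheta:=|\widehat\phi|^2$ and $\Phi_R(\vx):=\sum_{\xi\in\Xi}\omega(\xi)\vartheta(\xi/R)\,e(\xi\cdot\vx)$. This is the convolution of $\Phi$ with a non-negative function, so $\Phi_R\ge0$. Also $\Phi_{R_0}=1$. Fix a power of two $R_*>R_0$ which exceeds the length of every $\xi\in\Xi$ and is so large that $|\Phi-\Phi_{R_*}|\le1/R_0$. We take $\chi:=\chi_{R_*}$. After decreasing $\eta$, we have $\chi=1$ on $I$ outside a set of measure $O(R_0^{-\eta})$.

For $u\ge0$ put
$$
Q_R(u):=\iint\Phi_R(\gamma(s)-\gamma(t))\,u(s)u(t)\,ds\,dt=\sum_{\xi\in\Xi}\omega(\xi)\vartheta(\xi/R)\,|\widetilde u(\xi)|^2,
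$$
and define $Q$ in the same way with $\Phi$. Since $\Phi_{R/2}\ge0$, we have $Q_{R/2}(\chi_Ru)\le Q_{R/2}(\chi_{R/2}u)$. Since $\vartheta$ is smooth and even, $\vartheta(\xi/R)-\vartheta(2\xi/R)\ll|\xi|^2/R^2$. Hence
\begin{equation}\label{step}
Q_R(\chi_Ru)\le Q_{R/2}(\chi_{R/2}u)+O(E_R(u)),\qquad E_R(u):=\sum_{\xi\in\Xi,\ |\xi|\le R}\frac{|\xi|^2}{R^2}\,\big|\widetilde{\chi_Ru}(\xi)\big|^2.
\end{equation}

\emph{The estimate at one scale.} Let $\cU$ be a family of $O(1/r)$ smooth functions $u\ge0$ with $u^{(j)}\ll_jr^{-j}$. Suppose that they are supported in subintervals $J_u\subset I$ of length $O(r)$ with bounded overlap. We claim that
\begin{equation}\label{claim}
\sum_{u\in\cU}E_R(u)\ll R^{\kappa-1+4\ep}\qquad\text{for all }R>\max\{R_0,1/r\}.
\end{equation}
Put $Z:=\max\{R^{1/2},1/r\}$ and let $b_1$ be the least power of two with $b_1\ge R^\ep Z$. Let $0<|\xi|\le R$. Split the integral $\widetilde{\chi_Ru}(\xi)$ by a smooth function of $\xi\cdot\gamma'/b_1$, into a part supported in $S_\xi(b_1)$ and a part on which $|\xi\cdot\gamma'|\ge b_1/2$. Note that $R/b_1\le Z$. So in the second part the $j$th derivative of the amplitude is $O_j(Z^j)$, and that of $1/(\xi\cdot\gamma')$ is $O_j(Z^j/b_1)$. Each integration by parts thus gains a factor $R^{-\ep}$. Writing $S'_\xi:=S_\xi(b_1)\cap{\rm supp}\,\theta_R$, we obtain
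$$
\widetilde{\chi_Ru}(\xi)\ll|S'_\xi\cap J_u|+R^{-2}.
$$
The terms $R^{-2}$ contribute $O(R^{\kappa-3})$ to \eqref{claim}. By Lemma~\ref{vdc}(i), the integral of $b_1/r+|\xi\cdot\gamma''|$ over $S'_\xi\cap J_u$ is $O(b_1)$. So the Cauchy--Schwarz inequality gives
$$
\sum_{u\in\cU}|S'_\xi\cap J_u|^2\ll\int_{S'_\xi}\frac{b_1\,ds}{b_1/r+|\xi\cdot\gamma''(s)|}.
$$
Multiply by $|\xi|^2/R^2$ and sum over $\xi$ inside the integral. For fixed $s$, group the $\xi$ with $s\in S'_\xi$ according to the $X$ with $X/2<|\xi|\le X$, and the least $b_2\ge b_1$ with $|\xi\cdot\gamma''(s)|\le b_2$. There are $O((\log R)^2)$ groups, and $b_2\le2R^{1+\ep}\le R^2$. By \eqref{good}, each group contributes
$$
\ll R^{\kappa+\ep}\,\frac{b_1b_2}{X^2}\cdot\frac{X^2}{R^2}\cdot\min\Big\{r,\frac{b_1}{b_2}\Big\}=R^{\kappa+\ep-2}\min\{rb_1b_2,\ b_1^2\}\ll R^{\kappa-1+3\ep}.
$$
In the last step we used that $b_1^2\ll R^{1+2\ep}$ if $Z=R^{1/2}$, and that $rb_1\ll R^\ep$ if $Z=1/r$. This proves \eqref{claim}.

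\emph{Conclusion.} First take $r=1$ and $\cU=\{w\}$. Summing \eqref{step} over $R_0<R\le R_*$ gives
$$
\int\mu_\va(I)^2\,d\va=Q(\chi w)\le\Big(\int w\Big)^2+O(R_0^{\kappa-1+4\ep}).
$$
The mean of $\mu_\va(I)$ is $\int\chi w=\int w+O(R_0^{-\eta})$. So \eqref{var} follows, after decreasing $\eta$.

Next, let $J$ run over the dyadic intervals of length $r$ that meet $I$. Let $w_J\ge0$ be rescaled translates of a fixed bump function, equal to one on $3J$ and supported in $5J$. Take $\cU=\{ww_J\}$. The left hand side of \eqref{pair} is at most $\sum_{u\in\cU}Q(\chi u)$. If $1/r\ge R_*$, then $\Phi\ll r^{-\kappa}$ and we are done. Otherwise put $R_1:=\max\{R_0,1/r\}$, so that $\Phi_{R_1}\ll r^{-\kappa}$. Summing \eqref{step} over $R_1<R\le R_*$ gives
$$
\sum_{u\in\cU}Q(\chi u)\ll r^{1-\kappa}+R_1^{\kappa-1+4\ep}\ll r^{1-\kappa-4\ep}.
$$
This proves \eqref{pair}. \hfill$\square$

\subsection{Proof of Theorem~\ref{cover}}

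By Lemma~\ref{fibre}, $\cC$ contains a standard curve $\gamma$. Choose $\tau<\tau'<1/(d-1)$, and take $B=q\,{\rm Id}$ and $K=q^{\tau'}$. Then $N(R)=1$ for $R<q$, and
$$
N(R)\ll1+\min\{R/q,K\}^d\ll R^\kappa\qquad\text{with }\ \kappa=\frac{d\tau'}{1+\tau'}<1.
$$
Fix $w$ with $\int w=1$. By \eqref{var}, $\mu_\va(I)\ge1/2$ outside a set of $\va$ whose measure tends to zero. On the other hand, if $\|q\gamma(s)-\va\|>q^{-\tau}$ for all $s\in I$, then \eqref{tail} shows that $\mu_\va(I)<1/2$ once $q$ is large. \hfill$\square$

\section{Establishing the dimension results}

From now on $\kappa=\kappa(\lambda)$ again, and we write $W_\va$ for $W(T,\psi,\va)$. Theorems~\ref{main}, \ref{hyper} and \ref{every} follow on combining Propositions~\ref{upper} and \ref{lower} below.

\subsection{The upper bound}

\begin{proposition}\label{upper}
For almost every $\va$, the set $\cM\cap W_\va$ has dimension at most $m-\kappa$ if $\kappa\le m$, and is empty if $\kappa>m$. Under the hypotheses of Theorem~\ref{every}, the dimension bound holds for every $\va$.
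\end{proposition}

\begin{proof}
It suffices to treat $f(U)$, where $f$ is a local parametrisation and $U$ is a compact cube in its domain. Let $w\ge0$ be smooth, compactly supported in that domain, and equal to one on $U$.

Fix $0<\kappa_0<\kappa$. Choose $\rho>0$ and $0<\lambda'<\lambda$ with $\nu_{\lambda'}(\rho)>\kappa_0\rho$. Put $R=e^{\rho n}$ and
$$
S:=\{\vk\in\Z^d:|\vk|\le e^{\lambda'n},\ |A^n\vk|\le R\},\qquad D_n(\vy):=\frac1{\#S}\Big|\sum_{\vk\in S}e(\vk\cdot\vy)\Big|^2.
$$
For large $n$ we have $\psi(n)\le e^{-\lambda'n}/(100d)$, and $\#S\ge R^{\kappa_0}$ by Lemma~\ref{freq}. Suppose that $\|T^n\vx-\va\|\le\psi(n)$ and $|\vx'-\vx|\le1/(100R)$. Then $\vk\cdot(T^n\vx'-\va)$ is within $1/50$ of an integer for all $\vk\in S$, and so $D_n(T^n\vx'-\va)\ge R^{\kappa_0}/2$.

Divide $U$ into cubes of side $\asymp1/R$ whose images have diameter at most $1/(100R)$. Let $Z_n(\va)$ be the number of these cubes containing a point $u$ with $\|T^nf(u)-\va\|\le\psi(n)$. Then
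\begin{equation}\label{Z}
Z_n(\va)\ll R^{m-\kappa_0}\int D_n(T^nf(u)-\va)\,w(u)\,du.
\end{equation}
As $D_n$ has mean one, the integral has bounded mean in $\va$. So for each $t>m-\kappa_0$, the series $\sum_nZ_n(\va)e^{-\rho nt}$ converges for almost every $\va$. If $t>0$, it follows that $\dimH(f(U)\cap W_\va)\le t$. If $\kappa>m$, we may take $\kappa_0>m$ and $t=0$, and then $Z_n(\va)=0$ for all large $n$. This proves the first assertion.

In the setting of Theorem~\ref{every} we have $m-1<m-\kappa$. So we may assume that $f$ is $d$-non-degenerate throughout its domain. Then $\int e(\xi\cdot f)\,w\ll(1+|\xi|)^{-1/d}$ by \cite[Chapter VIII, \S3.2]{St}. The Fourier coefficients of $D_n$ lie in $[0,1]$, and for large $n$ they vanish unless $|\vk|\le e^{\lambda n}$. So for every $\va$ the integral in \eqref{Z} is
$$
\ll\sum_{\xi\in\Xi_n(\lambda)}(1+|\xi|)^{-1/d}.
$$
This is bounded by Lemma~\ref{freq}, since $\kappa<1/d$. We conclude as before.
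\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
We have $\dimH(\cM\cap W_\va)\ge m-\kappa$ in each of the following cases:
\begin{itemize}
\item[(i)] for almost every $\va$, if $\cM$ is non-degenerate and $\kappa<1$;
\item[(ii)] for almost every $\va$, if $T$ and $\cM$ are as in Theorem~\ref{hyper} and $\kappa<m$;
\item[(iii)] for every $\va$, if $\cM$ is non-degenerate and $\kappa<1/(2d)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{freq}(ii), we can choose $\lambda'>\lambda$ so that $\kappa':=\kappa(\lambda')$ is as close to $\kappa$ as we wish and satisfies the same strict inequality. We restrict $n$ to the infinite set on which $\psi(n)\ge e^{-(\lambda+\lambda')n/2}$. Let $F_{n,\va}$ be the function \eqref{F} with $B=T^n$ and $K=e^{\lambda'n}$. By \eqref{tail}, for large $n$,
\begin{equation}\label{hit}
F_{n,\va}(\vx)\ge1/n\quad\Longrightarrow\quad\|T^n\vx-\va\|\le\psi(n).
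\end{equation}
The frequencies of $F_{n,\va}$ lie in $\Xi_n:=\Xi_n(\lambda')$. By Lemma~\ref{freq}, $O(R^{\kappa'})$ of them have length at most $R$, and the least length of a non-zero one tends to infinity.

\medskip
(i) Consider first a standard curve $\gamma$. Fix a non-zero smooth $w_0\ge0$ supported in $I$ and put $d\sigma=w_0\,ds$. Let $\chi_n$ be the function given by Proposition~\ref{ms}, and put $f_{n,\va}:=\chi_n\cdot(F_{n,\va}\circ\gamma)$.

Apply \eqref{var} with $w=gw_0$, for a countable family of smooth $g\ge0$ whose span is dense in $C(I)$. Along a subsequence, we find that $f_{n,\va}\sigma\to\sigma$ weakly for almost every $\va$. By \eqref{pair}, the energy $I_u(f_{n,\va}\sigma)$ has bounded mean in $\va$ for each $0<u<1-\kappa'-4\ep$. By Fatou's lemma, for almost every $\va$ it is bounded along a further subsequence. Now apply Lemma~\ref{frost} and \eqref{hit}, and let $\ep\to0$ and $\kappa'\to\kappa$. For almost every $\va$, we obtain
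\begin{equation}\label{curve}
\dimH\{s\in I:\gamma(s)\in W_\va\}\ge1-\kappa.
\end{equation}

For a general manifold, take $f(s,v)$ as in Lemma~\ref{fibre} and fix $0<u<1-\kappa$. Consider the pairs $(v,\va)$ for which the set $\{s:f(s,v)\in W_\va\}$ carries a probability measure of finite $u$-energy. These pairs form a projection of a Borel set, and hence a Lebesgue measurable set. By \eqref{curve} and Frostman's lemma, for each $v$ this set contains $(v,\va)$ for almost every $\va$. So by Fubini's theorem, for almost every $\va$, almost all of the sections have dimension at least $u$. Marstrand's slicing inequality (see \cite[Corollary 7.12]{F}) now gives $\dimH(\cM\cap W_\va)\ge m-1+u$.

\medskip
(ii) Let $\sigma$ be surface measure multiplied by a bump function supported where the curvature is non-zero. For smooth $g$ we have $|\widehat{g\sigma}(\xi)|^2\ll(1+|\xi|)^{-m}$ by \cite[Chapter VIII, \S3.1]{St}. Parseval's identity in $\va$ gives
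$$
\int\Big|\int gF_{n,\va}\,d\sigma-\int g\,d\sigma\Big|^2d\va\ll\sum_{\xi\in\Xi_n\setminus\{0\}}|\xi|^{-m}\longrightarrow0.
$$
For $0<u<m-\kappa'$, the Fourier expression for the energy gives in the same way
$$
\int I_u(F_{n,\va}\sigma)\,d\va\ll\sum_{\xi\in\Xi_n}\int_{\R^d}\frac{|\vy|^{u-d}\,d\vy}{(1+|\vy-\xi|)^{m}}\ll\sum_{\xi\in\Xi_n}(1+|\xi|)^{u-m}\ll1.
$$
We conclude by Fatou's lemma, Lemma~\ref{frost} and \eqref{hit}, as in (i).

\medskip
(iii) By Lemma~\ref{fibre} and the slicing inequality, it is enough to prove \eqref{curve} for every $\va$. With $w_0$ and $\sigma$ as in (i), put $\mu_n:=(F_{n,\va}\circ\gamma)\,\sigma$. The Fourier coefficients in \eqref{F} have modulus at most one. So Lemma~\ref{vdc}(iii) shows that $\mu_n\to\sigma$ weakly. It also shows that each interval $J$ of length $r\le1$ satisfies
\begin{equation}\label{holder}
\mu_n(J)\ll\sum_{\xi\in\Xi_n}\min\{r,|\xi|^{-1/d}\}\ll r^{1-d\kappa'}.
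\end{equation}
Let $J$ and $w_J$ be as at the end of the proof of Proposition~\ref{ms}. Then
\begin{equation}\label{pair2}
(\mu_n\times\mu_n)\{|s-t|\le r\}\le\sum_J\mu_n(J)\int w_J\,d\mu_n\le\sum_{\xi\in\Xi_n}\ \sum_J\mu_n(J)\,\big|\widetilde{w_0w_J}(\xi)\big|.
\end{equation}
The inner sum is always $O(r)$, so the frequencies with $|\xi|\le1/r$ contribute $O(r^{1-\kappa'})$.

Now let $|\xi|=Y/r$ with $Y>1$, and put $b=Y^{1/d}/r$. By Lemma~\ref{vdc}(iii), the intervals for which $5J$ misses $S_\xi(b)$ contribute $O(rY^{-1/d})$ to the inner sum. By Lemma~\ref{vdc}(ii), the remaining ones are covered by $O(1)$ intervals of length $\max\{r,Y^{-1/d}\}$. By \eqref{holder} and Lemma~\ref{vdc}(iii), they contribute
$$
\ll\max\{r,Y^{-1/d}\}^{1-d\kappa'}\min\{r,Y^{-1/d}\}\le rY^{\kappa'-1/d}.
$$
Summing over dyadic ranges of $Y$, we find that \eqref{pair2} is
$$
\ll r^{1-\kappa'}\sum_{j\ge0}2^{j(2\kappa'-1/d)}\ll r^{1-\kappa'}.
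$$
So $I_u(\mu_n)$ is bounded for each $0<u<1-\kappa'$. Lemma~\ref{frost} and \eqref{hit} now give \eqref{curve}.
\end{proof}

\subsection{Proof of Corollary~\ref{diag}}

Put $l_k=\log|\beta_k|$ and $\kappa^*=\max_kk\lambda/(l_k+\lambda)$, so that the minimum in the corollary equals $1-\kappa^*$. We have
$$
\nu_\lambda(\rho)=\sum_{k=1}^d\min\{\lambda,\max\{0,\rho-l_k\}\}.
$$
Since $\nu_\lambda(l_k+\lambda)\ge k\lambda$, we get $\kappa\ge\kappa^*$. By Theorem~\ref{main}, it remains to show that $\kappa\le\kappa^*$ when $\kappa^*\le1$.

Given $\rho$ with $\nu_\lambda(\rho)>0$, let $\rho'\ge\rho$ be the first point at which the right derivative of $\nu_\lambda$ vanishes. Then $\nu_\lambda(\rho')=k\lambda$ and $\rho'\ge l_k+\lambda$ for some $k$, and so $\nu_\lambda(\rho')\le\kappa^*\rho'$. Between $\rho$ and $\rho'$ the slope is at least $1\ge\kappa^*$. Hence $\nu_\lambda(\rho)\le\kappa^*\rho$. \hfill$\square$

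\subsection{Proof of Proposition~\ref{counter}}

Put $\theta=e^{-\lambda}/\beta_1$, so that $\theta<1/\beta_2\le1/2$. Fix $C$ with $C(1-2\theta)/(1-\theta)>3$, and let $n_0$ be large. Start with the function $x\mapsto x$ and modify it for $n=n_0,n_0+1,\dots$ in turn. At stage $n$, for each $p\in\Z$, add a smooth bump of height at most $C\theta^n$, supported within $\beta_1^{-n}/2$ of $p\beta_1^{-n}$. Choose it so that the new value at $p\beta_1^{-n}$ is at distance at least $C\theta^n$ from $\beta_2^{-n}\Z$. This is possible because $2C\theta^n\le\beta_2^{-n}$.

Stage $n$ changes the derivative by $O(Ce^{-\lambda n})$. So for large $n_0$ the limit $f$ is $C^1$ and satisfies $\frac12\le f'\le\frac32$. The later stages move each value by at most $C\theta^{n+1}/(1-\theta)$ in total. Hence $f(p\beta_1^{-n})$ is at distance more than $3\theta^n$ from $\beta_2^{-n}\Z$, for all $p$ and all $n\ge n_0$.

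Now suppose that $\|T^n(x,f(x))\|\le\psi(n)$. Then $x$ is within $\theta^n$ of some $p\beta_1^{-n}$, and $f(x)$ is within $\theta^n$ of $\beta_2^{-n}\Z$. So $f(p\beta_1^{-n})$ is within $\frac52\theta^n$ of $\beta_2^{-n}\Z$, which forces $n<n_0$. \hfill$\square$

\section{Final comments}

Two parts of (P) are not settled by our results.

\subsection{Prescribed centres}

For a given centre, such as $\va=\mathbf 0$, we have proved \eqref{formula} only when $\kappa<1/(2d)$. For an analytic curve, reaching all $\kappa<1$ would seem to require counting the points of one fixed lattice in a neighbourhood of the curve so thin that it is expected to contain very few of them. This is beyond square root cancellation, and our method gives no access to it. An intermediate goal is to bound the Hausdorff dimension of the set of exceptional centres in Theorem~\ref{main}.

\subsection{The range $1\le\kappa<m$}

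By Remark~\ref{sharp} and Theorem~\ref{hyper}, the answer in this range depends on $\cM$, and not only on its dimension. It is natural to ask which manifolds satisfy \eqref{formula} for almost every centre and all $\kappa<m$. Our approach would need an analogue of Lemma~\ref{stat} in which the bound on $\xi\cdot\gamma''$ is replaced by a bound on the determinant of the Hessian of $\xi\cdot f$. That condition is not convex in $\xi$, so the geometry of numbers no longer applies directly.

\end{document}
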